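\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Roots of Virtual 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A virtual $3$-manifold, in the sense of Dye and Kauffman, is a framed virtual link up to Kirby moves. We answer three questions of Fenn, Kauffman and Manturov about these objects. Distinct closed oriented $3$-manifolds remain distinct as virtual $3$-manifolds. Virtual $3$-manifolds correspond to stable classes of $4$-manifolds with a surface in the boundary. They are not determined by the result of surgery on a thickened surface. The main tool is a uniqueness theorem for minimal representatives of groups with a second homology class. It also shows that no algorithm recognises the $3$-sphere among virtual $3$-manifolds.
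\end{abstract}

{\bf keywords:} virtual $3$-manifolds, Kirby calculus, diamond lemma, cyclic splittings

\section{Introduction}

Virtual $3$-manifolds were defined by Dye and Kauffman in \cite{DK} as framed virtual links, \cite{Ka}, modulo the two moves of Kirby, \cite{Ki}. They extended the fundamental group and the Witten--Reshetikhin--Turaev invariants to this setting. The problem list of Fenn, Kauffman and Manturov, \cite{FKM}, later expanded in \cite{FIKM}, asks three questions about the theory.
\begin{enumerate}
\item If two classical framed links are equivalent in the virtual Kirby calculus, are they equivalent in the classical one?
\item What is a virtual $3$-manifold in terms of geometric topology?
\item Does one obtain the same theory by doing surgery on links in thickened surfaces and working up to stabilisation?
\end{enumerate}
We know of no earlier answers. Towards the first question, the group of \cite{DK}, together with geometrisation, determines the prime summands apart from lens spaces and orientations.

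In this paper we answer all three questions. The method is the one used by Bartholomew, Fenn, Kamada and Kamada, \cite{BFKK}, to show that a doodle has a unique minimal diagram. They combine a local form of Newman's lemma, \cite{N}, with an argument of Kuperberg, \cite{Ku}, in which two surgery curves that cross are compared with a boundary curve of their neighbourhood.

A virtual $3$-manifold is presented by a framed link in a thickened surface (Section~\ref{sect:defs}). In Section~\ref{sect:manifolds} we apply the method to the surgered manifold and find that the answer to the first question is yes (Theorem~\ref{thm:embed}).

In Section~\ref{sect:groups} we carry the method over to pairs $(G,\sigma)$, where $G$ is a finitely generated group and $\sigma\in H_2(G)$. Splittings over cyclic subgroups take the place of surgery curves. The central result of the paper is that every such pair has a unique minimal representative (Theorem~\ref{thm:groups}). This gives a new invariant of virtual $3$-manifolds (Theorem~\ref{thm:invariant}).

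Section~\ref{sect:examples} contains examples. Every finitely presented group occurs as the invariant of a link on which surgery changes nothing, so the answer to the third question is no (Corollary~\ref{cor:differ}). Moreover it is undecidable whether a virtual $3$-manifold is $S^3$, or whether it is classical (Theorem~\ref{thm:undecidable}).

The second question is answered in Section~\ref{sect:same}. Virtual $3$-manifolds correspond to $4$-manifolds with a suitable surface in the boundary, up to blowing up and cutting along solid tori (Theorem~\ref{thm:same}).

Several ingredients come from earlier work. The root theorem for $3$-manifolds, Theorem~\ref{thm:manifolds}, is due to Hog-Angeloni and Matveev, \cite{HM}. We include a proof because orientations matter here. That two crossing cyclic splittings give rise to a surface goes back to Rips and Sela, \cite{RS}. The square complex we use is that of Fujiwara and Papasoglu, \cite{FP}, see also \cite{Gu}, but the class $\sigma$ replaces their minimality hypothesis. Section~\ref{sect:same} relies on the theorem of Fenn and Rourke, \cite{FR}, as extended by Habiro and Widmer, \cite{HW}. The examples are modelled on Markov's treatment of the homeomorphism problem, \cite{Ma}.

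\section{Definitions}\label{sect:defs}

Manifolds are smooth and oriented, and are compact unless they arise as covers or complements. Homeomorphisms preserve orientation. We write $I=[0,1]$, $F_n$ for the free group of rank $n$, and $\ncl{X}$ for the normal closure of $X$. Homology has integer coefficients.

A {\bf framed virtual link} is a virtual link diagram, possibly empty, with the blackboard framing. It is taken up to the virtual moves, the second and third Reidemeister moves, and cancellation of adjacent curls of opposite sign. The {\bf Kirby moves} are the addition or deletion of a split unknot with framing $\pm1$, and the handle slide, which replaces one component by its band sum with the framed parallel of another. A {\bf virtual $3$-manifold} is a class of framed virtual links under Kirby moves. It is {\bf classical} if it has a diagram with no virtual crossing.

A {\bf presentation} is a pair $(\Sigma,L)$, where $\Sigma$ is a closed connected surface and $L$ is a framed link in the interior of $\Sigma\times I$. We consider three moves on presentations.
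\begin{enumerate}
\item Isotopies of $L$ and homeomorphisms of $\Sigma$.
\item Kirby moves in $\Sigma\times I$.
\item {\bf Destabilisation}: if $c\subset\Sigma$ is a non-separating simple closed curve and $c\times I$ misses $L$, cut $\Sigma$ along $c$ and cap it with two discs.
\end{enumerate}

\begin{lemma}\label{lem:presentations}
Virtual $3$-manifolds correspond bijectively to classes of presentations under the equivalence generated by these moves.
\end{lemma}

\begin{proof}
We follow \cite{KK,CKS}. A diagram on $\Sigma$ determines a virtual diagram with the same Gauss data, unique up to virtual moves, and every virtual diagram arises in this way. Destabilisation preserves Gauss data. Conversely, two diagrams with the same Gauss data have homeomorphic regular neighbourhoods. If we add handles to the two complements until they are connected and of equal genus, then the homeomorphism extends to the surfaces.

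A framed Reidemeister move takes place in a regular neighbourhood of the union of the diagram and a disc. So does a Kirby move, once its band has been shortened by isotopy. Such a neighbourhood can be immersed in the plane, and it can be completed to a closed surface. Hence the move can be transferred in either direction.
\end{proof}

Three objects are attached to a presentation. The {\bf surgered manifold} $M(\Sigma,L)$ is the result of surgery on $\Sigma\times I$ along $L$. The {\bf trace} $W(\Sigma,L)$ is $(\Sigma\times I)\times I$ with $2$-handles attached along $L\times 1$. The {\bf group} is
$$G(\Sigma,L)=\pi_1W(\Sigma,L)=\pi_1\Sigma/\ncl{\hbox{components of }L}.$$
It comes with a class $\sigma\in H_2(G(\Sigma,L))$, the image of $[\Sigma]$. This is not the group considered in \cite{DK}; it is trivial whenever $\Sigma=S^2$. Moves 1 and 2 preserve $M(\Sigma,L)$ and $(G(\Sigma,L),\sigma)$ up to isomorphism. Move 3 can change both.

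For a closed surface $S$, let $\|S\|$ be the sum of $2g-1$ over its components of genus $g\geq1$. Compressing $S$ along a simple closed curve which does not bound a disc in $S$ lowers $\|S\|$.

\section{Uniqueness of Minimal Manifolds}\label{sect:manifolds}

We begin with the form of the diamond lemma that we need. It is a special case of the results of \cite[Section 3]{BFKK}, whose terminology we borrow.

A {\bf graph with levels} is a directed graph in which each vertex has a level in $\{0,1,2,\ldots\}$ and each edge $X\searrow Y$ lowers the level. We call $Y$ a {\bf collapse} of $X$. A vertex {\bf descends} to itself and to every vertex reached from it by a directed path. A {\bf root} is a vertex without collapses. Two vertices are {\bf close} if they descend to a common vertex. The {\bf local diamond condition} is the following.

\medskip
{\bf LDC:} Any two collapses of a vertex $U$ are the ends of a finite sequence of collapses of $U$ in which consecutive terms are close.

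\begin{lemma}\label{lem:diamond}
If LDC holds, then each vertex descends to exactly one root, and this root is constant on each component of the graph.
\end{lemma}

\begin{proof}
Use induction on the level of $U$. Each collapse of $U$ has one root, and close collapses have the same root. By LDC all collapses of $U$ have the same root, so $U$ has just one. The two ends of an edge then share their root.
\end{proof}

Let $M$ be a $3$-manifold, not necessarily connected. To {\bf cut} $M$ along a proper disc is to split it open. To cut it along a sphere is to split it open and add two balls. Finitely many cuts make $M$ irreducible and $\partial$-irreducible. Discarding the components which are balls or $3$-spheres leaves a manifold $\core(M)$. Its oriented homeomorphism type does not depend on the cuts, by the uniqueness of prime decompositions, \cite[Chapter 3]{He}, and of characteristic compression bodies, \cite{Bo}. In particular, cutting does not change the core.

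A proper annulus $A\subset M$ is {\bf spanning} if its boundary circles lie in different components of $\partial M$. Let $M_A$ be obtained by splitting $M$ along $A$ and attaching a copy of $D^2\times I$ to each of the two copies of $A$.

The graph $\mathcal M$ has as vertices the homeomorphism types of cores, including the empty one. It has an edge $M\searrow\core(M_A)$ for each incompressible spanning annulus $A\subset M$. The level of $M$ is $\|\partial M\|$. It drops along edges because the curves of $\partial A$ are essential.

\begin{theorem}[Hog-Angeloni and Matveev, \cite{HM}]\label{thm:manifolds}
Each component of $\mathcal M$ has exactly one root.
\end{theorem}

We first deal with annuli in arbitrary manifolds.

\begin{lemma}\label{lem:annulus}
Let $A$ be a spanning annulus in any $3$-manifold $M$. Then either $\core(M)\cong\core(M_A)$ or $\core(M)\searrow\core(M_A)$.
\end{lemma}

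\begin{proof}
Suppose that $A$ has a compressing disc $D$. A regular neighbourhood of $A\cup D$ is a copy of $D^2\times I$ whose frontier consists of the annulus $\partial D^2\times I$ and two discs $D_0,D_1$. Cutting $M_A$ along $D_0$ and $D_1$ gives the disjoint union of $S^2\times I$ and of $M$ cut along $D_0$ and $D_1$. So the cores agree.

Suppose that $A$ is incompressible. An arc in which a proper disc meets $A$ has both ends on one component of $\partial M$, so it is inessential in $A$. The usual surgeries along innermost circles and outermost arcs of $A$ therefore apply. If $M$ is reducible, they give an essential sphere missing $A$. If $M$ is $\partial$-reducible, they give a compressing disc for $\partial M$ missing $A$. Thus we can reach $\core(M)$ by cuts which miss $A$, and $A$ stays spanning and incompressible. Making the same cuts in $M_A$ shows that $\core(M_A)\cong\core(\core(M)_A)$.
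\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
We check LDC. Let $A_1,A_2$ be incompressible spanning annuli in a core $M$. An arc of $A_1\cap A_2$ is essential in either annulus exactly when its ends lie in different components of $\partial M$. Since $M$ is irreducible and $\partial$-irreducible, an isotopy removes all inessential arcs and circles of intersection. Three cases remain.

Case a) The annuli are disjoint. By Lemma~\ref{lem:annulus}, both collapses descend to $\core((M_{A_1})_{A_2})$, so they are close.

Case b) The annuli meet in essential circles. Let $B\subset A_2$ be the annulus from one boundary circle to the first circle $\gamma$ of intersection. One of the two halves into which $\gamma$ divides $A_1$ ends on a component of $\partial M$ different from the one met by $B$. Its union with $B$, pushed off $A_1$, is an incompressible spanning annulus. This annulus misses $A_1$ and meets $A_2$ in fewer circles. We conclude by induction and case a).

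Case c) The annuli meet in essential arcs. A regular neighbourhood of $A_1\cup A_2$ is then a product $F\times I$, in which both annuli are vertical. The components of $\partial F\times I$ are spanning annuli missing $A_1$ and $A_2$. If one is incompressible, apply case a) twice.

Otherwise their boundary circles bound discs in $\partial M$. These discs lie outside $F\times\partial I$, because the curves of $\partial A_1$ are essential. By irreducibility each component of $\partial F\times I$ cuts off a copy of $D^2\times I$. So this component of $M$ is the product of a closed surface with $I$, and it remains a product after either collapse. Further collapses along vertical annuli remove it altogether. Hence the two collapses are close.
\end{proof}

\begin{definition}
The {\bf minimal manifold} of a presentation $(\Sigma,L)$ is the root of $\core(M(\Sigma,L))$.
\end{definition}

A destabilisation replaces $M=M(\Sigma,L)$ by $M_{c\times I}$. By Lemma~\ref{lem:annulus} and Theorem~\ref{thm:manifolds}, the minimal manifold is an invariant of the virtual $3$-manifold.

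\begin{theorem}\label{thm:embed}
Two classical framed links define the same virtual $3$-manifold if and only if they are related by classical Kirby moves. Thus closed connected oriented $3$-manifolds, up to orientation-preserving homeomorphism, inject into virtual $3$-manifolds.
\end{theorem}

\begin{proof}
Let $L$ be a classical link on which surgery gives $Y$. Then $M(S^2,L)$ is $Y$ with two balls removed. Its core is the disjoint union of the irreducible prime summands of $Y$. This has no boundary, so it is a root. Hence the virtual $3$-manifold determines these summands with their orientations.

Orient the components of a framed virtual link and let $\lambda_{ij}$ be the sum of the signs of the crossings at which component $i$ passes over component $j$. A handle slide or a change of orientation changes the matrix $(\lambda_{ij})$ by a congruence, and the other Kirby move adds or deletes a block $(\pm1)$. So its nullity is an invariant of the virtual $3$-manifold. For $L$ the nullity is $b_1(Y)$, which now determines the number of summands $S^1\times S^2$.

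Therefore $Y$ is determined, and Kirby's theorem, \cite{Ki}, completes the proof. The converse is immediate.
\end{proof}

\section{Uniqueness of Minimal Marked Groups}\label{sect:groups}

In this section we treat the group of a presentation in the same way. Two destabilisations may become available only after different handle slides, so their curves need not avoid a common link. We therefore replace the curves by splittings of the group. For groups acting on trees see \cite{S}.

A {\bf marked group} is a pair $(G,\sigma)$ with $G$ finitely generated and $\sigma\in H_2(G)$. A quotient of $G$ is always marked by the image of $\sigma$. A {\bf $G$-tree} is a tree $T$ with oriented edges on which $G$ acts preserving the orientations. An element is {\bf elliptic} if it fixes a vertex. Otherwise it is {\bf hyperbolic} and translates along a line, its axis.

If $V$ and $E$ are the vertex and edge sets of $T$, then the exact sequence $0\to\Z E\to\Z V\to\Z\to0$ gives the Mayer--Vietoris map
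$$H_2(G)\longrightarrow H_1(G;\Z E)=\bigoplus_{e\in E/G}H_1(G_e),$$
where $G_e$ is the stabiliser of $e$. Let $\sigma_e\in H_1(G_e)$ be the component at $e$ of the image of $\sigma$. It is natural in $G$ and $T$, and it is unchanged when the other orbits of edges are shrunk to points.

We shall use its usual geometric description. Represent $\sigma$ by a map from a closed surface $S$ to $BG$, and let $\widetilde S\to S$ be the induced $G$-cover. Choose an equivariant map $f:\widetilde S\to T$ transverse to the midpoints of edges, and let $\gamma(e)$ be the preimage of the midpoint of $e$. Then $\gamma(e)/G_e$ is a closed oriented $1$-manifold embedded in $S$. The holonomies of its components lie in $G_e$, and their sum in $H_1(G_e)$ is $\sigma_e$.

\begin{definition}
An element $z\in G$ is a {\bf neck} of $(G,\sigma)$ if some $G$-tree has an edge $e$ such that $G_e$ is the cyclic group generated by $z$, and $\sigma_e=z^{\pm1}$ in $H_1(G_e)=G_e$.
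\end{definition}

A neck may have finite order. For example, an essential simple closed curve on a closed connected surface $F$ is a neck of $(\pi_1F,[F])$. If $\sigma=0$, then every neck is trivial.

The graph $\mathcal G$ has as vertices the isomorphism classes of marked groups. It has an edge $G\searrow G/\ncl{z}$ for each neck $z\neq1$. The level of $(G,\sigma)$ is the least $\|S\|$ among closed surfaces $S$ representing $\sigma$.

The level drops along edges. Indeed, take $S$ with $\|S\|$ least. Since $z\ne1$, some component of $\gamma(e)/G_e$ has non-trivial holonomy, so it does not bound a disc in $S$. Its holonomy dies in $G/\ncl z$, and there we can compress $S$ along it.

\begin{theorem}\label{thm:groups}
The graph $\mathcal G$ satisfies LDC. Hence every marked group descends to a root which is unique up to isomorphism.
\end{theorem}

The proof needs two lemmas.

\begin{lemma}\label{lem:necks}
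\begin{itemize}
\item[$(1)$] Let $z$ be a neck of $(G,\sigma)$ with tree $T$, and let $N$ be a normal subgroup generated by elements elliptic in $T$. Then the image of $z$ is a neck of $G/N$.
\item[$(2)$] A neck of $(Q,\sigma)$ is a neck of $(Q*H,\sigma+\tau)$ for every marked group $(H,\tau)$.
\item[$(3)$] If $(Q,\sigma)$ is a root, then so is $(Q*\Z,\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $N$ is generated by elliptic elements, $T/N$ is a tree, \cite[I.5.4]{S}. The group $G/N$ acts on it with the same set of edge orbits, and the stabiliser of the image of $e$ is the image of $G_e$. Now use naturality.

(2) In the splitting of $Q$ given by the tree, replace one vertex group $A$ by $A*H$. The edge groups are unchanged. The class $\tau$ comes from a vertex group, so it contributes nothing at any edge.

(3) Let $z\ne1$ be a neck of $G=Q*\Z$, with tree $T$ and edge $e$. Regard $T$ as a $Q$-tree. By naturality $\sigma_e$ is a sum of contributions, one from each $Q$-orbit of edges $ge$, and that contribution comes from the stabiliser $Q\cap gG_eg^{-1}$. Some contribution is non-trivial, so after translating $e$ we may assume $Q\cap G_e\ne1$.

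The free factor $Q$ is malnormal and $G_e$ is abelian. Hence $G_e\subset Q$, and $Q\cap gG_eg^{-1}=1$ unless $g\in Q$. So only the $Q$-orbit of $e$ contributes, and $z$ is a neck of $(Q,\sigma)$. This is a contradiction.
\end{proof}

Now let $z_1,z_2$ be non-trivial necks of $(G,\sigma)$, with trees $T_1,T_2$ each having one orbit of edges. Suppose that $z_1$ is hyperbolic in $T_2$. For each edge $e_1$ of $T_1$, the infinite cyclic group $G_{e_1}$ then acts freely on $T_2$, with an axis $\alpha(e_1)$. In particular each pair of edges $(e_1,e_2)$ has trivial stabiliser.

Choose maps $f_k:\widetilde S\to T_k$ as above, with their curves transverse to each other. The set $\gamma(e_1)\cap\gamma(e_2)$ injects into the finite set of intersection points in $S$. Let $i(e_1,e_2)$ be its signed count. This is the local degree of $(f_1,f_2)$ at the centre of the square $e_1\times e_2$.

\begin{lemma}\label{lem:symmetry}
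In this situation $z_2$ is hyperbolic in $T_1$. Let $\alpha(e_2)\subset T_1$ be the axis of $G_{e_2}$. For every choice of $f_1,f_2$ we have $i(e_1,e_2)\in\{0,\pm1\}$ and
$$e_2\subset\alpha(e_1)\iff i(e_1,e_2)\ne0\iff e_1\subset\alpha(e_2).$$
The signs $i(e_1,e_2)$ orient each of these axes coherently.
\end{lemma}

\begin{proof}
Fix $e_1$. The map $f_2$ sends $\gamma(e_1)/G_{e_1}$ to a $1$-cycle in the graph $T_2/G_{e_1}$. Up to an overall sign, its coefficient on the image of $e_2$ is $i(e_1,e_2)$. This graph is the circle $\alpha(e_1)/G_{e_1}$ with trees attached, and it is a classifying space for $G_{e_1}$. The cycle represents $\sigma_{e_1}$, which is a generator. So it is the circle traversed once. This proves the assertions about $\alpha(e_1)$.

Now fix $e_2$. The map $f_1$ sends $\gamma(e_2)/G_{e_2}$ to a $1$-cycle in $T_1/G_{e_2}$. Since $G_{e_2}$ acts freely on the edges of $T_1$, the coefficient on the image of $e_1$ is again $i(e_1,e_2)$, up to an overall sign. By the first paragraph this cycle is non-zero for some $e_2$. Hence $T_1/G_{e_2}$ is not a tree, and $z_2$ is hyperbolic in $T_1$. The first paragraph now applies with the indices exchanged.
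\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $z_1,z_2$ be non-trivial necks with trees $T_1,T_2$.Case a) Each neck is elliptic in the tree of the other. By Lemma~\ref{lem:necks}(1), both $G/\ncl{z_1}$ and $G/\ncl{z_2}$ descend to $G/\ncl{z_1,z_2}$, so they are close. Here the trees may have any number of orbits of edges.

From now on each tree has one orbit of edges. By Lemma~\ref{lem:symmetry}, the only other possibility is that each neck is hyperbolic in the tree of the other. Consider the $G$-invariant square complex
$$Y=\bigl(V(T_1)\times T_2\bigr)\ \cup\ \bigcup_{e_1}\,e_1\times\alpha(e_1)\ \subset\ T_1\times T_2 .$$
It consists of copies of $T_2$ joined by strips in the pattern of $T_1$, so it is contractible. The group $G$ acts freely on $Y$ away from the vertices, because an edge stabiliser of either tree acts freely on the other tree.

An edge $e_1\times w$ of $Y$ lies in two squares. By Lemma~\ref{lem:symmetry}, an edge $v\times e_2$ lies in two squares if $v\in\alpha(e_2)$, and in none otherwise. So each component of the link of a vertex is a point, a circle or a line.

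Remove small open neighbourhoods of the vertices from the union of the squares, and divide by $G$. The result is a surface $F$. It is compact and connected, since all its squares lie along the annulus $(e_1\times\alpha(e_1))/G_{e_1}$. By Lemma~\ref{lem:symmetry} the signs $i(e_1,e_2)$ orient $F$. The two families of midlines of squares give two simple closed curves $c_1,c_2\subset F$, whose holonomies are $z_1,z_2$ up to conjugacy and inversion. As $Y$ is contractible, we may choose $(f_1,f_2)$ with image in $Y$. The induced map $S\to Y/G$ then has degree $\pm1$ over $F$.

Draw the links as the frontiers of the removed neighbourhoods. Their components are disjoint and bicollared, and each separates $Y$ because $Y$ is simply connected. So their dual graph is a $G$-tree $T_3$.

A link component which is a point has trivial stabiliser. Any other link component $\ell$ covers a boundary curve $b$ of $F$, and its stabiliser is generated by the holonomy $p_b$ of $b$. Make $S\to Y/G$ transverse to the images of the links. The preimage of $b$ maps to $b$ with total degree $\pm1$, so $\sigma_\ell=p_b^{\pm1}$. Thus every $p_b$ is a neck, with tree $T_3$.

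Case b) Some $p_b$ is non-trivial. It fixes a vertex of $Y$, so it is elliptic in $T_1$ and in $T_2$. Each $z_k$ preserves a line of $Y$ which covers $c_k$ and misses the links, so it is elliptic in $T_3$. By case a), consecutive terms of the sequence of collapses
$$G/\ncl{z_1},\qquad G/\ncl{p_b},\qquad G/\ncl{z_2}$$
are close.

Case c) Every $p_b$ is trivial. Then $T_3$ has trivial edge stabilisers. Let $\widehat F$ be $F$ with its boundary capped by discs. Let $\widetilde F\subset Y$ be a component of the preimage of $F$, and let $Q$ be its stabiliser. This is a vertex group of $T_3$, so $G=Q*H$ for some $H$.

Each boundary circle of $\widetilde F$ maps homeomorphically to $\partial F$. Adding the cones on these circles gives a surface in $Y$ which is a $Q$-cover of $\widehat F$. Since $T_3$ is a tree, each remaining piece of $Y$ is attached to this surface at a single cone point. So the surface is a retract of $Y$ and is simply connected. Hence $Q=\pi_1\widehat F$. The genus $g$ of $\widehat F$ is positive because $z_1$ has infinite order.

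Take for $BG$ the graph of spaces given by $T_3$, with $\widehat F$ as the space for $Q$. The map $BG\to Y/G$ can be chosen to be a homeomorphism over $F$. The degree computation above then gives $\sigma=\pm[\widehat F]+\tau$ with $\tau\in H_2(H)$.

Killing the simple closed curve $c_k$ replaces $Q$ either by the free product of $\Z$ and a surface group of genus $g-1$, or by a free product of two surface groups whose genera add up to $g$. Each surface group is marked by its fundamental class. By Lemma~\ref{lem:necks}(2) we can go on killing non-separating curves until no surface of positive genus is left. So both $G/\ncl{z_1}$ and $G/\ncl{z_2}$ descend to $(F_g*H,\tau)$, and they are close.

This verifies LDC, and Lemma~\ref{lem:diamond} gives the rest.
\end{proof}

\begin{definition}
The {\bf minimal group} $R(\Sigma,L)$ of a presentation is the root of $(G(\Sigma,L),\sigma)$.
\end{definition}

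\begin{theorem}\label{thm:invariant}
If $(\Sigma,L)$ and $(\Sigma',L')$ present the same virtual $3$-manifold, then $R(\Sigma,L)*F_a\cong R(\Sigma',L')*F_b$ as marked groups, for some $a,b\geq0$.
\end{theorem}

\begin{proof}
It is enough to treat a destabilisation of $(\Sigma,L)$ to $(\Sigma',L')$ along $c$. The curve $c$ is a neck of $(\pi_1\Sigma,[\Sigma])$. The components of $L$ miss $c\times I$, so they are elliptic in its tree. By Lemma~\ref{lem:necks}(1), the image of $c$ is a neck of $G(\Sigma,L)$, possibly trivial. So $G(\Sigma,L)$ descends to $G(\Sigma,L)/\ncl c$.

Attaching a disc to $\Sigma$ along $c$ gives a space homotopy equivalent to $\Sigma'\vee S^1$, and $[\Sigma]$ goes to $[\Sigma']$. Hence
$$G(\Sigma,L)/\ncl c\ \cong\ G(\Sigma',L')*\Z$$
as marked groups. By Lemma~\ref{lem:necks}(2) this descends to $R(\Sigma',L')*\Z$, which is a root by Lemma~\ref{lem:necks}(3). Theorem~\ref{thm:groups} now gives $R(\Sigma,L)\cong R(\Sigma',L')*\Z$.
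\end{proof}

\begin{corollary}\label{cor:free}
Suppose that $\sigma=0$ in $H_2(G(\Sigma,L))$. Then $R(\Sigma,L)=G(\Sigma,L)$. If moreover $(\Sigma,L)$ presents a classical virtual $3$-manifold, then this group is free.
\end{corollary}

\begin{proof}
There are no non-trivial necks, so the group is a root. A presentation on $S^2$ has trivial group. So in the classical case Theorem~\ref{thm:invariant} makes $G(\Sigma,L)$ a subgroup of a free group.
\end{proof}

\section{Examples of Virtual 3-Manifolds}\label{sect:examples}

Our examples are built from the following operation, which is familiar from \cite{FR,Ro}.

\begin{lemma}\label{lem:meridian}
Let $(\Sigma,L)$ be a presentation, $J$ a framed knot disjoint from $L$, and $\mu$ a small meridian of $J$ with framing $0$. Put $L^+=L\cup J\cup\mu$.
\begin{itemize}
\item[$(1)$] $M(\Sigma,L^+)\cong M(\Sigma,L)$ relative to the boundary, and $G(\Sigma,L^+)=G(\Sigma,L)/\ncl J$.
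\item[$(2)$] If $J$ is trivial in $G(\Sigma,L)$, then $L^+$ and $L$ are related by Kirby moves in $\Sigma\times I$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Surgery on $J\cup\mu$ inside a solid torus neighbourhood of $J$ returns the same solid torus, with the same meridian. The second statement holds because $\mu$ is null-homotopic.

(2) Sliding $J$ over a component of $L$ multiplies its class in $\pi_1\Sigma$ by any chosen conjugate of the class of that component or of its inverse. So we can make $J$ null-homotopic. It can then be turned into a small split unknot by isotopies and by changing crossings of $J$ with itself and with $L$. To realise such a change, move $\mu$ along $J$ to the crossing and slide the other strand over $\mu$. This does not alter the framed link $L$. We end with $L$ and a split Hopf link with framings $n$ and $0$. That link presents $S^3$, so Kirby moves in a ball remove it.
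\end{proof}

Let $\Sigma_g$ be the surface of genus $g$, with standard generators $x_1,y_1,\ldots,x_g,y_g$ and relation $\prod[x_i,y_i]=1$. For a finite list $\mathbf r$ of words in these generators, let $L(\mathbf r)$ consist of one framed knot representing each word, together with a $0$-framed meridian of each knot. Fix also a classical framed link $K$, with surgery $Y_K$, and place it in a ball disjoint from $L(\mathbf r)$. By Lemma~\ref{lem:meridian}(1),
$$M(\Sigma_g,L(\mathbf r)\cup K)\cong M(\Sigma_g,K),\qquad G(\Sigma_g,L(\mathbf r)\cup K)=\pi_1\Sigma_g/\ncl{\mathbf r},$$
where the homeomorphism is the identity on the boundary.

\subsection{Links with the Same Surgery}

Call two presentations {\bf surgery equivalent} if they are related by moves 1 and 3 and by replacing $L$ with $L'$ whenever $M(\Sigma,L)\cong M(\Sigma,L')$ relative to the boundary. This is the theory of the third question. If the homeomorphisms are allowed to move the boundary, the equivalence becomes coarser and the results below still hold.

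\begin{theorem}\label{thm:every}
For every classical framed link $K$ and every finitely presented group $P$, there is a presentation which is surgery equivalent to $(S^2,K)$ and has minimal group $(P,0)$.
\end{theorem}

\begin{proof}
Write $P$ with generators $x_1,\ldots,x_g$, and let $\mathbf r$ consist of its relators and of $y_1,\ldots,y_g$. Then $(\Sigma_g,L(\mathbf r)\cup K)$ is surgery equivalent to $(\Sigma_g,K)$, which destabilises to $(S^2,K)$. Its group is $P$. The map $\pi_1\Sigma_g\to P$ factors through $F_g$, so $\sigma=0$ and Corollary~\ref{cor:free} applies.
\end{proof}

\begin{corollary}\label{cor:differ}
The surgery equivalence class of any classical link contains infinitely many distinct virtual $3$-manifolds. In particular the two theories are different.
\end{corollary}

\begin{proof}
Take for $P$ the finite cyclic groups and use Theorem~\ref{thm:invariant}.
\end{proof}

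\subsection{The Recognition Problem}

\begin{theorem}\label{thm:undecidable}
Let $Y$ be any closed connected oriented $3$-manifold, for instance $S^3$. No algorithm decides whether a framed virtual link diagram presents the virtual $3$-manifold $Y$. No algorithm decides whether it presents a classical virtual $3$-manifold.
\end{theorem}

\begin{proof}
No algorithm decides whether a finite presentation defines the trivial group, \cite{A,Ra}. Since the abelianisation can be computed, this remains true for presentations of perfect groups.

Choose $K$ with $Y_K=Y$. Let $P$ be a perfect group with generators $y_1,\ldots,y_g$, where $g\geq1$, and finitely many relators. Let $\mathbf r$ consist of these relators and all the commutators $[x_i,y_j]$. A virtual diagram of $L=L(\mathbf r)\cup K$ can be drawn effectively from the presentation of $P$, and
$$G(\Sigma_g,L)=F_g\times P.$$
Each $[x_i,y_i]$ dies in this group, so $\sigma$ is the sum of the classes of $g$ tori. The $i$th is the cross product of $x_i\in H_1(F_g)$ and $y_i\in H_1(P)=0$. Hence $\sigma=0$.

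Suppose that $P\ne1$. Then $F_g\times P$ contains $\Z^2$ or has torsion, so it is not free. By Corollary~\ref{cor:free} the virtual $3$-manifold is not classical.

Suppose that $P=1$. Then $\mathbf r$ and $\mathbf y=(y_1,\ldots,y_g)$ have the same normal closure in $\pi_1\Sigma_g$. By Lemma~\ref{lem:meridian}(2) we can add $L(\mathbf y)$ to $L$ and then remove $L(\mathbf r)$, all by Kirby moves. Represent the $y_i$ by disjoint simple closed curves on $\Sigma_g$. The Gauss data of $L(\mathbf y)\cup K$ are then those of the split union of $K$ and $g$ classical Hopf links, each with a $0$-framed component. So the virtual $3$-manifold is $Y$.

An algorithm of either kind would therefore decide whether $P=1$.
\end{proof}

\begin{remark}
Equivalent diagrams can be enumerated by trying all sequences of moves. So Theorem~\ref{thm:undecidable} implies that no uniformly computable sequence of invariants, with decidable equality of values, separates $S^3$ from all other virtual $3$-manifolds. It also implies that the least genus of a presentation is not computable.
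\end{remark}

\section{Virtual 3-Manifolds and Stable Traces Are the Same}\label{sect:same}

The examples show that a virtual $3$-manifold remembers part of the trace of the surgery. We now say exactly what it remembers.

A {\bf trace pair} $(W,\Sigma)$ consists of a connected $4$-manifold $W$ and a closed connected surface $\Sigma\subset\partial W$ such that $\partial W\setminus\Sigma$ is connected and $\pi_1\Sigma\to\pi_1W$ is onto. An example is $W(\Sigma,L)$ with the surface $\Sigma\times\frac12\times0$. We consider three moves on trace pairs.
\begin{itemize}
\item[(a)] Diffeomorphisms of pairs preserving both orientations.
\item[(b)] {\bf Blowing up}, that is, connected sum with $\pm\CP$.
\item[(c)] {\bf Cutting along a solid torus}. Let $V=S^1\times D^2$ be properly embedded in $W$. Suppose that $\partial V$ meets $\Sigma$ transversely in the single curve $c=S^1\times *$, and that $c$ does not separate $\Sigma$. Split $(W,\Sigma)$ along $(V,c)$ to get $(W^\circ,\Sigma^\circ)$, and attach $(D^2\times D^2,D^2\times *)$ to each copy of $(V,c)$ to get $(W',\Sigma')$.
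\end{itemize}
In (c) the result is again a trace pair. Connectedness holds because $c$ is non-separating. Surjectivity holds because killing $c$ turns $\pi_1\Sigma\to\pi_1W$ into the map $\pi_1\Sigma'*\Z\to\pi_1W'*\Z$ induced by inclusion. A {\bf stable trace} is a class of trace pairs under the equivalence generated by these moves.

\begin{theorem}\label{thm:same}
The map $(\Sigma,L)\mapsto(W(\Sigma,L),\Sigma)$ induces a bijection from virtual $3$-manifolds to stable traces.
\end{theorem}

We use two known facts. For a framed link $L$ in a connected $3$-manifold $N$, the trace is $N\times I$ with $2$-handles attached along $L\times1$. Cobordisms are products along the boundary.

\begin{lemma}\label{lem:trade}
Let $W$ be a connected cobordism between connected $3$-manifolds $N_0$ and $N_1$ whose fundamental groups both map onto $\pi_1W$. After blowing up, $W$ becomes the trace of a framed link in $N_0$.
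\end{lemma}

\begin{proof}
Take a handle decomposition relative to $N_0$ without $0$-handles or $4$-handles. Complete the core of each $1$-handle by a path in $N_0$ to a circle which is null-homotopic in $W$, and push it into the interior. Surgery on this circle trades the $1$-handle for a $2$-handle. Since the circle is null-homotopic, the surgery changes $W$ by connected sum with an $S^2$-bundle over $S^2$. Treat the $3$-handles in the same way, as $1$-handles on $N_1$. After one blow-up, the sum of the $S^2$-bundles becomes a sum of copies of $\pm\CP$.
\end{proof}

\begin{lemma}\label{lem:FR}
Let $N$ be a connected $3$-manifold with non-empty boundary. Suppose that the traces $W,W'$ of framed links $L,L'\subset N$ are diffeomorphic relative to $N\times0\cup\partial N\times I$. Then $L$ and $L'$ are related by isotopies and Kirby moves in $N$.
\end{lemma}

\begin{proof}
The Fenn--Rourke theorem for manifolds with boundary, \cite[Theorem 2.2]{HW}, says that $L$ and $L'$ are so related if and only if the following hold. There is a homeomorphism $h$ of the surgered manifolds relative to the boundary. There is an isomorphism between the fundamental groupoids of $W$ and $W'$, with one base point on each component of $\partial N$, which is compatible with $h$ and with the identity of $N$. Finally, the resulting closed manifold $W\cup-W'$ represents $0$ in $H_4(\pi_1W)$.

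The diffeomorphism provides $h$ and the isomorphism. The closed manifold is then the double of $W$, which bounds $W\times I$ over $B\pi_1W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Move 1 and handle slides give diffeomorphisms, and the other Kirby move is a blow-up. A destabilisation along $c$ cuts the trace along $c\times I\times I$. So the map is well defined. We construct its inverse.

Let $(W,\Sigma)$ be a trace pair. A collar of $\Sigma$ in $\partial W$ makes $W$ a cobordism from $\Sigma\times I$ to a connected manifold with boundary $\Sigma\times\partial I$. Both ends contain a copy of $\Sigma$, so Lemma~\ref{lem:trade} applies, and some blow-up of $W$ is $W(\Sigma,L)$. Any two blow-ups of $W$ have a common blow-up. By Lemma~\ref{lem:FR} and the uniqueness of collars, the class of $(\Sigma,L)$ under moves 1 and 2 is independent of the choices and is unchanged by (a) and (b).

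It remains to consider (c). Let $B\subset A$ be the images of $\pi_1\Sigma^\circ$ and $\pi_1W^\circ$ in $\pi_1W$. The tree dual to the lifts of $V$ in the universal cover shows that $\pi_1W$ is an HNN extension of $A$ over the image of $\langle c\rangle$. We can take the stable letter $t$ from $\pi_1\Sigma$. Both associated subgroups lie in $B$, so Britton's lemma gives $\langle B,t\rangle\cap A=B$. But $B$ and $t$ generate the image of $\pi_1\Sigma$, which is all of $\pi_1W$. Hence $A=B$.

For each element $a$ of a finite generating set of $\pi_1W^\circ$, choose $b\in\pi_1\Sigma^\circ$ with the same image in $\pi_1W$, and do surgery on a circle in the interior of $W^\circ$ representing $ab^{-1}$. These circles are null-homotopic in $W$. They are also null-homotopic in $W'$, since $\pi_1W/\ncl c=\pi_1W'*\Z$. So the surgeries change $W$ and $W'$ only up to (a) and (b). After them $\pi_1\Sigma^\circ\to\pi_1W^\circ$ is onto.

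Identify $V$ with $c\times I\times I$. Then $W^\circ$ is a cobordism from $\Sigma^\circ\times I$ which satisfies the hypotheses of Lemma~\ref{lem:trade}. After blowing up it is the trace of a link $L\subset\Sigma^\circ\times I$. The corresponding blow-ups of $W$ and $W'$ are $W(\Sigma,L)$ and $W(\Sigma',L)$, and $(\Sigma',L)$ is a destabilisation of $(\Sigma,L)$. So the virtual $3$-manifold assigned to $(W,\Sigma)$ is unchanged by (c). The two maps are inverse to each other by construction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. I. Adian, {\it Algorithmic unsolvability of problems of recognition of certain properties of groups}, Dokl. Akad. Nauk SSSR 103 (1955), 533--535.

\bibitem{BFKK} A. Bartholomew, R. Fenn, N. Kamada and S. Kamada, {\it Doodles on surfaces}, arXiv:1612.08473.

\bibitem{Bo} F. Bonahon, {\it Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 237--270.

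\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, {\it Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications 11 (2002), 311--322.

\bibitem{DK} H. A. Dye and L. H. Kauffman, {\it Virtual knot diagrams and the Witten--Reshetikhin--Turaev invariant}, J. Knot Theory Ramifications 14 (2005), 1045--1075.

\bibitem{FIKM} R. Fenn, D. P. Ilyutko, L. H. Kauffman and V. O. Manturov, {\it Unsolved problems in virtual knot theory and combinatorial knot theory}, Banach Center Publ. 103 (2014), 9--61.

\bibitem{FKM} R. Fenn, L. H. Kauffman and V. O. Manturov, {\it Virtual knot theory -- unsolved problems}, Fund. Math. 188 (2005), 293--323.

\bibitem{FR} R. Fenn and C. Rourke, {\it On Kirby's calculus of links}, Topology 18 (1979), 1--15.

\bibitem{FP} K. Fujiwara and P. Papasoglu, {\it JSJ-decompositions of finitely presented groups and complexes of groups}, Geom. Funct. Anal. 16 (2006), 70--125.

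\bibitem{Gu} V. Guirardel, {\it C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 847--888.

\bibitem{HW} K. Habiro and T. Widmer, {\it On Kirby calculus for null-homotopic framed links in $3$-manifolds}, Algebr. Geom. Topol. 14 (2014), 115--134.

\bibitem{He} J. Hempel, {\it $3$-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem{HM} C. Hog-Angeloni and S. Matveev, {\it Roots in $3$-manifold topology}, Geom. Topol. Monogr. 14 (2008), 295--319.

\bibitem{KK} N. Kamada and S. Kamada, {\it Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications 9 (2000), 93--106.

\bibitem{Ka} L. H. Kauffman, {\it Virtual knot theory}, European J. Combin. 20 (1999), 663--690.

\bibitem{Ki} R. Kirby, {\it A calculus for framed links in $S^3$}, Invent. Math. 45 (1978), 35--56.

\bibitem{Ku} G. Kuperberg, {\it What is a virtual link?}, Algebr. Geom. Topol. 3 (2003), 587--591.

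\bibitem{Ma} A. A. Markov, {\it The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR 121 (1958), 218--220.

\bibitem{N} M. H. A. Newman, {\it On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem{Ra} M. O. Rabin, {\it Recursive unsolvability of group theoretic problems}, Ann. of Math. 67 (1958), 172--194.

\bibitem{RS} E. Rips and Z. Sela, {\it Cyclic splittings of finitely presented groups and the canonical JSJ decomposition}, Ann. of Math. 146 (1997), 53--109.

\bibitem{Ro} J. Roberts, {\it Kirby calculus in manifolds with boundary}, Turkish J. Math. 21 (1997), 111--117.

\bibitem{S} J.-P. Serre, {\it Trees}, Springer, Berlin, 1980.

\end{thebibliography}
\end{document}
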